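\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Threshold secret sharing: can shares be shorter than $\log n$ bits?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shamir's $t$-out-of-$n$ scheme shares one bit using shares of about $\log n$ bits. It has been open, even for $t=2$, whether shorter shares are possible if security is only computational and the dealer may publish a long string for free. The best known lower bound was $\Omega(\log\log n)$. We prove, unconditionally, that $\log(n-t+2)$ bits are necessary. This is exactly tight for $t=2$, and tight up to an additive constant for $t\le(1-\Omega(1))n$. The proof gives a polynomial time algorithm that tells a random vertex of a clique from a random vertex of an independent set, in any graph on $N$ vertices, once both sets are larger than $\sqrt N$. In contrast, for $t=n-1$ the $\log n$ barrier can be broken, with no assumptions. We give a scheme with perfect reconstruction, statistical secrecy error $\varepsilon$, and shares of $O(\sqrt{\log(1/\varepsilon)})$ bits. Thus $(\log n)^{1/2+o(1)}$ bits suffice for negligible error, although perfect secrecy is known to require $\log n$ bits.
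\end{abstract}

\section{Introduction}

A {\em $(t,n)$-scheme} with alphabet size $q$ consists of a randomized dealer and a deterministic procedure $\Rec$. Given a secret $b\in\{0,1\}$, the dealer produces a public string $P$ and shares $s_1,\dots,s_n\in[q]$, one for each party. Given $P$, a set $T$ of $t$ parties and their shares $s_T$, the procedure $\Rec$ outputs a bit. The {\em share size} is $\log q$ (logarithms are in base~2), and the length of $P$ is not counted. The scheme has {\em reconstruction error} $\delta$ if $\Pr[\Rec(P,T,s_T)\ne b]\le\delta$ for every $b$ and $T$.

A {\em coalition} is a set $U$ of $t-1$ parties. The {\em advantage} of an algorithm $A$ on $U$ is
\[
\Pr[A(P,U,s_U)=1\mid b=1]-\Pr[A(P,U,s_U)=1\mid b=0].
\]
The scheme has {\em secrecy error} $\varepsilon$ if no algorithm, however slow, has advantage above $\varepsilon$ on any coalition. A family of schemes, one for each $n$, is {\em computationally secure} if the length of $P$ and the running time of $\Rec$ are polynomial in $n$, the reconstruction error is negligible (that is, $n^{-\omega(1)}$), and the largest advantage of any given polynomial time algorithm is negligible.

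Shamir's scheme~\cite{Shamir} has no errors, no public string, and share size $\lceil\log(n+1)\rceil$. Among schemes with no errors this is optimal up to an additive constant for all $1<t<n$. Indeed, Kilian and Nisan showed that $q\ge n-t+2$ (unpublished, see~\cite{BGK}), and Bogdanov, Guo and Komargodski~\cite{BGK} showed that $q\ge t+1$. Neither proof provides an efficient attack in the presence of a public string. Abram, Beimel, Ishai, Kushilevitz and Narayanan~\cite{ABIKN} asked whether computational security allows shorter shares, and proved a lower bound of $\Omega(\log\log n)$ on the share size. Our main result is that the Kilian--Nisan bound holds in this model with no loss at all.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $2\le t=t(n)\le n$. Every computationally secure family of $(t,n)$-schemes has alphabet size $q\ge n-t+2$ for all sufficiently large $n$.
\end{restatable}

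For $t=2$ the value $q=n$ is attained by giving party $j$ the share $z+bj$, for a random $z\in\mathbb Z_n$. More generally, Shamir's share size is optimal up to an additive constant when $n-t=\Omega(n)$, and up to a constant factor when $n-t=n^{\Omega(1)}$.

The theorem follows from a single attack, which needs no knowledge of the dealer.

\begin{restatable}{theorem}{attackthm}\label{thm:attack}
Let $2\le t\le n$ and $k=n-t+2$, and let $\gamma>0$ be rational. There is an algorithm that, against every $(t,n)$-scheme with alphabet size $q$ and reconstruction error $\delta\le\gamma^3/q$, has advantage at least
\[
1-\sqrt{q/k}-3\gamma
\]
on average over the $k$ coalitions $\{1,\dots,t-2\}\cup\{i\}$, $t-1\le i\le n$. It makes at most $(kq)^2$ calls to $\Rec$, and otherwise runs in time polynomial in $n$, $q$ and the bit length of $\gamma$.
\end{restatable}

Taking $\gamma$ to be a small constant, we see that merely keeping the advantage of efficient attacks below $0.99$ requires share size $\min\{\log k,\log\frac1\delta\}-O(1)$. Two simple schemes show that both the term $\sqrt{q/k}$ and the restriction $\delta=O(1/q)$ are of the right form.

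\begin{proposition}
For all positive integers $a,r$ with $n=a^2r\ge2$ there is a $(2,n)$-scheme with alphabet size $r+2$, no reconstruction error, and secrecy error $1-\sqrt{r/n}$. For all $n,q\ge2$ there is a $(2,n)$-scheme with alphabet size $q$, reconstruction error $1/q$, and no secrecy error.
\end{proposition}

\begin{proof}
{\bf First scheme.} Name the parties by triples $(i_0,i_1,j)\in[a]\times[a]\times\mathbb Z_r$. The dealer picks $\ell\in[a]$ and $z\in\mathbb Z_r$ at random. A party with $i_b=\ell$ receives $z+bj$, and every other party receives a special symbol that reveals $b$. For either secret, a given party holds a uniform element of $\mathbb Z_r$ with probability $1/a$. Consider two parties without special symbols. If they differ in $i_0$ then $b=1$, and if they differ in $i_1$ then $b=0$. Otherwise $b=0$ exactly when their shares are equal.

{\bf Second scheme.} Publish independent uniform $j_1,\dots,j_n\in\mathbb Z_q$, and give party $i$ the share $z+bj_i$ for a random $z\in\mathbb Z_q$. Two parties output $0$ exactly when their shares are equal.
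\end{proof}

Behind the attack is a statement about arbitrary graphs. For a set $S$ of vertices, let $e(S)$ and $\bar e(S)$ denote the number of adjacent and non-adjacent unordered pairs of distinct vertices in $S$.

\begin{restatable}{theorem}{graphthm}\label{thm:graph}
There is a deterministic polynomial time algorithm that, given a graph $G(V,E)$ on $N$ vertices and a rational $\lambda>0$, outputs dyadic weights $w\in[0,1]^V$ with the following property. Let $R=\frac12\sqrt N+\sqrt{N/\lambda}$. Then every $S\subseteq V$ satisfies
\[
\sum_{v\in S}(1-w_v)\le R+\lambda\,\bar e(S)
\qquad\text{and}\qquad
\sum_{v\in S}w_v\le R+\lambda\, e(S).
\]
\end{restatable}

Think of $\lambda$ as very large, and given a vertex $v$, guess ``clique'' with probability $w_v$. For {\em every} clique and {\em every} independent set of size $k$, this distinguishes a random vertex of the former from a random vertex of the latter with advantage essentially $1-\sqrt N/k$. The algorithm does not find these sets, or even decide whether they exist. Rounding the weights gives the following.

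\begin{corollary}
The vertices of every $N$-vertex graph can be partitioned in polynomial time into a part with no clique larger than $\sqrt N$ and a part with no independent set larger than $\sqrt N$.
\end{corollary}

\begin{proof}
Take $\lambda=36N^2$, and let the first part be $\{v:w_v\le\frac12\}$. A clique in the first part, or an independent set in the second, has size at most $2R=\sqrt N+\frac1{3\sqrt N}<\sqrt{N+1}$. Its size is an integer, and so is at most $\sqrt N$.
\end{proof}

The disjoint union of $\sqrt N$ cliques of size $\sqrt N$ has no partition that improves on both bounds.

Theorem~\ref{thm:main} says little when $t$ is very close to $n$, where the optimality of Shamir's scheme rests on the bound $q\ge t+1$. One might expect that bound to extend as well. Our second main result shows that it fails already for statistical secrecy.

\begin{restatable}{theorem}{schemethm}\label{thm:scheme}
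For all $n\ge2$ and $m\ge1$ there is an $(n-1,n)$-scheme with no public string, alphabet size $3^{2m+1}$, no reconstruction error, and secrecy error $2\cdot3^{-m(m-1)/2}$. Reconstruction takes time polynomial in $n$ and $m$, and the dealer takes expected time polynomial in $n$ and $m$.
\end{restatable}

Hence secrecy error $\varepsilon\le\frac12$ costs $O(\sqrt{\log(1/\varepsilon)})$ bits per share, regardless of $n$, and any share size $\omega(\sqrt{\log n})$ gives negligible error. To our knowledge, this is the first scheme with $1<t<n$, negligible errors and share size $o(\log n)$. The thresholds $2$ and $n-1$, which cost the same up to one bit under perfect secrecy, are thus separated once a negligible error is allowed. Constant share size remains impossible.

\begin{restatable}{proposition}{loglogprop}\label{pro:loglog}
Let $2\le t=t(n)\le n-1$. Every computationally secure family of $(t,n)$-schemes has alphabet size $q>\log n/\log\log n$ for all sufficiently large $n$.
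\end{restatable}

We do not determine the order of the optimal share size when $1\le n-t\le n^{o(1)}$. For $t=n-1$ it lies between $(1-o(1))\log\log n$ and $(\log n)^{1/2+o(1)}$. For $t=n-2$ we do not know whether it is $o(\log n)$.

\subsection{Related work}

The model with a public string is that of~\cite{ABIKN}, where the case $t=2$ is related to the problem of planting a large clique and a large independent set in one graph so that their vertices look alike. Theorem~\ref{thm:graph} rules this out for sets of size $N^{1/2+\Omega(1)}$, whatever the distribution of the graph. For $t=2$ and statistical secrecy, a bound of $\log n-O(1)$ appears in~\cite{ABIKN}. Bogdanov, Jones, Rosen and Zadik~\cite{BJRZ} record its computational analogue as open. These two papers study schemes for forbidden graph access structures that have shares of $(1+\epsilon)\log n$ bits, under a conjecture on planted subgraphs. The $(2,n)$ threshold is such a structure, so by Theorem~\ref{thm:attack} the leading constant cannot be reduced below~1 under any assumption.

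Our starting point was the work of Feige and Pauzner~\cite{FP}, which is motivated by the same question. They look for a vertex that lies in no clique of size $k$ or in no independent set of size $k$, since such a vertex reveals the secret when used as a share. They find one in polynomial time when $N\le(4-\epsilon)k$, and show that deciding whether one exists is NP-hard when $N\ge(4+\epsilon)k$. Bitonti, Hogan and Walker Mackay~\cite{BHW} proved their conjecture that the smallest graph with no such vertex has $4k-4$ vertices (see also~\cite{EGH}). The graph of a scheme has $N=kq$ vertices, so this approach applies only to $q<4$. By allowing wrong guesses on a few vertices, Theorem~\ref{thm:graph} avoids the hardness result and covers the whole range $N<k^2$.

The argument of Kilian and Nisan uses the fact that a clique and an independent set share at most one vertex. It is classical that this fact survives the semidefinite relaxation of Lov\'asz~\cite{Lovasz}: the theta bodies of a graph and of its complement are antiblockers~\cite{GLS86}. Our proof puts that inequality in place of the combinatorial one, extends it to sets with a few wrong pairs, and obtains the attack by duality. The size $\sqrt N$ is also where spectral and semidefinite methods start to find cliques planted in random and semirandom graphs~\cite{AKS,FK}. Here no randomness in the graph is assumed.

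Theorem~\ref{thm:scheme} uses the walk on matrices that adds a random matrix of rank at most one. Its transition probabilities are standard (see~\cite{Delsarte} for the underlying association scheme). The inequality behind Proposition~\ref{pro:loglog} is a quantitative form of the Fourier argument of~\cite{BGK}.

\section{An algorithm for separating cliques from independent sets}

The goal of this section is Theorem~\ref{thm:graph}. We replace sets of vertices by matrices.

\begin{definition}
Let $\K$ be the set of symmetric $V\times V$ matrices $X$ such that, with $x$ denoting the diagonal of $X$,
\[
0\le X_{uv}\le x_u\ \text{ for all }u,v\in V,
\qquad\text{and}\qquad
\widehat X=\begin{pmatrix}1&x^{\top}\\x&X\end{pmatrix}\ \text{is positive semidefinite.}
\]
For a symmetric matrix $X$, let $e(X)$ and $\bar e(X)$ be the sums of $X_{uv}$ over the adjacent and the non-adjacent unordered pairs of distinct vertices, respectively.
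\end{definition}

The set $\K$ is convex and closed. Semidefiniteness gives $x_v^2\le x_v$, so all entries lie in $[0,1]$. For every $S\subseteq V$ the matrix $X=\mathbf 1_S\mathbf 1_S^{\top}$ is in $\K$, and it has $e(X)=e(S)$ and $\bar e(X)=\bar e(S)$.

It is helpful to see first the case of a relaxed clique and a relaxed independent set, namely $X,Y\in\K$ with $\bar e(X)=e(Y)=0$. The entrywise product of $\widehat X$ and $\widehat Y$ is positive semidefinite, by the Schur product theorem. Also $X_{uv}Y_{uv}=0$ for all $u\ne v$. Hence
\[
\Big(\sum_v x_vy_v\Big)^2\le\sum_{u,v}X_{uv}Y_{uv}=\sum_v x_vy_v .
\]
This gives the classical inequality $\sum_v x_vy_v\le1$, and so $\sum_v\min\{x_v,y_v\}\le\sum_v\sqrt{x_vy_v}\le\sqrt N$. In words, the two diagonals have small overlap. The next lemma allows wrong pairs, and allows the two sides to have different weights.

\begin{lemma}\label{lem:overlap}
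Let $X,Y\in\K$ have diagonals $x,y$, let $p\in[0,1]$, and let $B=p\,\bar e(X)+(1-p)\,e(Y)$. For every $\lambda>0$,
\[
\sum_{v}\min\{px_v,(1-p)y_v\}\le\frac{\sqrt N}{2}+\sqrt{\frac{N}{2\lambda}}+\lambda B .
\]
\end{lemma}

\begin{proof}
Let $X'=pX$ and $Y'=(1-p)Y$, with diagonals $x'$ and $y'$. Let $\tau=1/\sqrt{8\lambda N}$. Define $d_v=1/\max\{x'_v,y'_v\}$ if this maximum is at least $\tau$, and $d_v=0$ otherwise. With $L=\sum_v d_vx'_vy'_v$ we have
\[
\sum_v\min\{x'_v,y'_v\}\le L+\tau N .
\]
The entrywise product of $p\widehat X$ and $(1-p)\widehat Y$ is positive semidefinite. The Cauchy--Schwarz inequality for its bilinear form, applied to the vectors $(1,0)$ and $(0,d)$, gives
\[
L^2\le p(1-p)\sum_{u,v}d_ud_vX'_{uv}Y'_{uv}.
\]
Each term with $u=v$ is at most $1$. For $u\ne v$ we have $d_u\le1/\tau$ and $d_vY'_{uv}\le d_vy'_v\le1$, so the term is at most $X'_{uv}/\tau$. In the same way it is at most $Y'_{uv}/\tau$. Use the first bound for non-adjacent pairs and the second for adjacent pairs. Every unordered pair occurs twice, so $L^2\le\frac14(N+2B/\tau)$. Therefore
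\[
L\le\frac{\sqrt N}{2}+\sqrt{\frac{B}{2\tau}}\le\frac{\sqrt N}{2}+\lambda B+\frac1{8\lambda\tau},
\]
by the inequality of arithmetic and geometric means. Finally, $\tau N+\frac{1}{8\lambda\tau}=\sqrt{N/(2\lambda)}$.
\end{proof}

For the running time we use the following standard consequence of the ellipsoid method.

\begin{theorem}[{\cite[Section 4.3]{GLS88}}]\label{thm:GLS}
Let $K\subset\mathbb R^D$ be a compact convex set with a polynomial time membership test, given together with a rational ball of positive radius inside it and a rational ball containing it. Let $f:\mathbb R^D\to\mathbb R$ be a convex function with a given Lipschitz bound, which can be evaluated at rational points to any number of bits of precision in polynomial time. Given a rational $\eta>0$, one can deterministically find a point within distance $\eta$ of $K$ at which $f$ is within $\eta$ of $\min_K f$. The running time is polynomial in $D$ and in the bit lengths of the given data.
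\end{theorem}

We can now prove the separation theorem, which we repeat for convenience.

\graphthm*

\begin{proof}
For $w\in\mathbb R^V$ let $\Phi(w)$ be the larger of the two numbers
\[
\max_{X\in\K}\Big(\sum_v(1-w_v)x_v-\lambda\,\bar e(X)\Big),
\qquad
\max_{Y\in\K}\Big(\sum_v w_vy_v-\lambda\, e(Y)\Big).
\]
Since $\K$ contains every $\mathbf 1_S\mathbf 1_S^{\top}$, it suffices to find dyadic $w\in[0,1]^V$ with $\Phi(w)\le R$.

{\bf Existence.} Let $\mathcal L=\{(pX,(1-p)Y):X,Y\in\K,\ p\in[0,1]\}$. This is the convex hull of $\K\times\{0\}$ and $\{0\}\times\K$, so it is compact and convex, and
\[
\Phi(w)=\max_{(X',Y')\in\mathcal L}\Big(\sum_v\big((1-w_v)x'_v+w_vy'_v\big)-\lambda\,\bar e(X')-\lambda\, e(Y')\Big).
\]
The expression being maximized is affine in $w$ and linear in $(X',Y')$. By the minimax theorem and Lemma~\ref{lem:overlap},
\begin{align*}
\min_{w\in[0,1]^V}\Phi(w)
&=\max_{(X',Y')\in\mathcal L}\Big(\sum_v\min\{x'_v,y'_v\}-\lambda\,\bar e(X')-\lambda\, e(Y')\Big)\\
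&\le\frac{\sqrt N}2+\sqrt{\frac N{2\lambda}}\ \le\ R-\frac14\sqrt{\frac N\lambda}.
\end{align*}

{\bf Computation.} Membership in $\K$ can be tested in polynomial time. The set $\K$ is bounded, and contains the explicit full-dimensional simplex with vertices $\mathbf 1_S\mathbf 1_S^{\top}$, $|S|\le2$. Applying Theorem~\ref{thm:GLS} to linear functions on $\K$, we can evaluate $\Phi$ to any precision. The function $\Phi$ is convex and $\sqrt N$-Lipschitz, being a maximum of affine functions whose gradients lie in $[-1,1]^V$. Apply Theorem~\ref{thm:GLS} again, now to $\Phi$ on $[0,1]^V$, and move the resulting point to a dyadic point of the cube at distance at most $2\eta$. The value of $\Phi$ there exceeds the minimum by at most $3\eta\sqrt N$. For $\eta=\frac1{12(1+\lambda)}$ this is at most $\frac14\sqrt{N/\lambda}$.
\end{proof}

\section{Lower bound on the share size}

We use the standard representation of a scheme by a graph (see~\cite{ABIKN,FP}). The graph depends on the public string, so its distribution may depend on the secret. This causes no difficulty, because each inequality in Theorem~\ref{thm:graph} holds for every graph.

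\attackthm*

\begin{proof}
From $P$ and $s_1,\dots,s_{t-2}$, construct a graph $G$ on the $N=kq$ vertices $(i,s)$, where $t-1\le i\le n$ and $s\in[q]$. Join $(i,s)$ to $(j,s')$ if $i\ne j$ and $\Rec$ outputs $1$ on $P$, the set $\{1,\dots,t-2,i,j\}$, and the shares $s_1,\dots,s_{t-2},s,s'$. Run the algorithm of Theorem~\ref{thm:graph} on $G$ with $\lambda=q/(k\gamma^2)$. The coalition that contains party $i\ge t-1$ outputs $1$ with probability $w_{(i,s_i)}$. The computation of $w$ is deterministic and uses only data common to all $k$ coalitions, so all of them obtain the same weights.

Let $S=\{(i,s_i):t-1\le i\le n\}$ be the set of true shares. Suppose that $b=1$. A non-adjacent pair in $S$ corresponds to an error of $\Rec$, so $\mathbb E[\bar e(S)]\le\delta k^2/2$. The sum over the $k$ coalitions of the probability of outputting $0$ is thus
\[
\mathbb E\Big[\sum_{v\in S}(1-w_v)\Big]\le R+\frac{\lambda\delta k^2}{2}.
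\]
If $b=0$ then $\mathbb E[e(S)]\le\delta k^2/2$, and the sum of the probabilities of outputting $1$ obeys the same bound. The advantage on a coalition is $1$ minus the sum of its two error probabilities. So the average advantage is at least
\[
1-\frac{2R}{k}-\lambda\delta k
=1-\sqrt{\frac qk}-2\gamma-\frac{q\delta}{\gamma^2}
\ge1-\sqrt{\frac qk}-3\gamma .\qedhere
\]
\end{proof}

\mainthm*

\begin{proof}
Let $k=n-t+2\le n$, and suppose that $q\le k-1$ for infinitely many $n$. Take $\gamma=\frac1{12n}$. As $\delta$ is negligible, $\delta\le\gamma^3/q$ for all large enough such $n$. For these $n$ the algorithm of Theorem~\ref{thm:attack} runs in polynomial time, and on some coalition it has advantage at least
\[
1-\sqrt{1-\frac1k}-\frac1{4n}\ge\frac1{2k}-\frac1{4n}\ge\frac1{4n}.
\]
This is not negligible.
\end{proof}

\section{A scheme with short shares for \texorpdfstring{$t=n-1$}{t=n-1}}

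The scheme encodes the secret as the parity of the corank of a matrix $M\in\F_3^{m\times m}$, where the corank is $m$ minus the rank. Any $n-1$ parties will learn $M$. Any $n-2$ parties will learn only $M+xy^{\top}$, where $x,y\in\F_3^m$ are uniform and independent of each other and of $M$. We call $M+xy^{\top}$ a {\em perturbation} of $M$. A perturbation uses only $O(m)$ random bits. Nevertheless, for a suitable distribution of the corank it hides the parity up to an error of $3^{-\Omega(m^2)}$.

\begin{claim}\label{cl:walk}
If $M$ has corank $j$, then its perturbation has corank $j-1$, $j+1$ or $j$ with respective probabilities
\[
p_j^-=(1-3^{-j})^2,\qquad p_j^+=3^{-2j-1}(1-3^{j-m}),\qquad p_j^0=1-p_j^--p_j^+ .
\]
If $M$ is uniform among the matrices of corank $j$, then its perturbation, conditioned on having a given corank, is uniform among the matrices of that corank.
\end{claim}

\begin{proof}
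The distribution of $xy^{\top}$ is invariant under multiplication on either side by invertible matrices. These operations act transitively on the matrices of each corank. This proves the last statement, and lets us assume that $M=\mathrm{diag}(I_{m-j},0)$.

Write $x=(x',x'')$ and $y=(y',y'')$ with $x'',y''\in\F_3^j$. If $x''\ne0$, then some row of $M+xy^{\top}$ equals $\pm y^{\top}$, and its row space is spanned by $y^{\top}$ and the rows of $M$. So the rank rises by one if $y''\ne0$, and is unchanged if $y''=0$. By symmetry it is also unchanged if $x''=0$ and $y''\ne0$. The remaining case $x''=y''=0$ has probability $3^{-2j}$. Here $\det(I+x'y'^{\top})=1+y'^{\top}x'$. The rank drops by one if $y'^{\top}x'=-1$, which has probability $(1-3^{j-m})/3$, and otherwise it is unchanged.
\end{proof}

\begin{lemma}\label{lem:parity}
There are distributions $\mu_0$ and $\mu_1$, supported on the matrices of even and odd corank respectively, whose perturbations are at total variation distance at most $2\cdot3^{-m(m-1)/2}$. Both can be sampled in expected time polynomial in $m$.
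\end{lemma}

\begin{proof}
We choose a weight $z_j$ for each corank $j$, so that after perturbation the even and odd coranks contribute equally to every nonzero matrix. Let $z_0=1$ and $\Delta_0=p_0^0$, and for $1\le j\le m$ define
\begin{equation}\label{eq:rec}
z_j=\frac{\Delta_{j-1}}{p_j^-},\qquad \Delta_j=p_j^0z_j-p_{j-1}^+z_{j-1}.
\end{equation}

{\bf The weights are positive.} We show by induction that $z_j>0$ and $\Delta_j\ge3^{-j}(1-3^{-j-1})z_j$. For $j=0$ this says that $p_0^0\ge\frac23$, which holds. For $j\ge1$, the hypothesis for $j-1$ gives
\[
z_j\ge\frac{3^{1-j}}{1-3^{-j}}\,z_{j-1}>0 .
\]
Since $p_{j-1}^+\le3^{1-2j}$, it follows that $p_{j-1}^+z_{j-1}\le(3^{-j}-3^{-2j})z_j$. Also $p_j^0\ge2\cdot3^{-j}-3^{-2j}-3^{-2j-1}$. Subtracting gives $\Delta_j\ge(3^{-j}-3^{-2j-1})z_j$, as required.

{\bf The remainder $\Delta_m$ is small.} By~\eqref{eq:rec} and positivity, $\Delta_j\le\frac{1-p_j^-}{p_j^-}\Delta_{j-1}$. The factor equals $\frac54$ for $j=1$. For $j\ge2$ it is at most $\frac{81}{64}\cdot2\cdot3^{-j}\le3^{1-j}$. As $\Delta_0\le1$, we get
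\[
0<\Delta_m\le\frac54\prod_{j=2}^m3^{1-j}\le2\cdot3^{-m(m-1)/2}.
\]

{\bf The distributions.} Let $\nu_b$ be the measure that, for each $j\equiv b\pmod2$, spreads mass $z_j$ uniformly over the matrices of corank $j$. Let $Z_b>0$ be its total mass, and let $\mu_b=\nu_b/Z_b$. Denote perturbed measures by a tilde. By Claim~\ref{cl:walk}, the signed measure $\tilde\nu_0-\tilde\nu_1$ is constant on the matrices of each corank. Its total on corank $j<m$ is $(-1)^j(\Delta_j-p_{j+1}^-z_{j+1})=0$. Its total on corank $m$ is $(-1)^m\Delta_m$.

Let $c\in\{0,1\}$ be the parity of $m$. We have shown that $\tilde\nu_c$ equals $\tilde\nu_{1-c}$ plus an atom of mass $\Delta_m$ at the zero matrix. In particular $Z_c=Z_{1-c}+\Delta_m$, and so $Z_c\ge Z_0\ge1$. Thus $\tilde\mu_c$ is a mixture of $\tilde\mu_{1-c}$ and the zero matrix, in which the latter has weight $\Delta_m/Z_c\le\Delta_m$. This bounds the distance.

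The $z_j$ are rational numbers of polynomial length, computed by~\eqref{eq:rec}. To sample $\mu_b$, choose $j\equiv b\pmod 2$ with probability $z_j/Z_b$, and multiply $\mathrm{diag}(I_{m-j},0)$ on both sides by independent uniform invertible matrices. Both steps take expected polynomial time by rejection sampling.
\end{proof}

It remains to arrange that two missing shares act as a perturbation, while one missing share does no harm.

\schemethm*

\begin{proof}
We first allow a public string. The dealer samples $M$ from $\mu_b$. Party $i$ receives a pair $(u_i,v_i)\in\F_3^m\times\F_3^m$, where all $2n$ vectors are uniform and independent of each other and of $M$. The public string is
\[
P=\Big(\sum_{i=1}^n u_i,\quad\sum_{i=1}^n v_i,\quad M+\sum_{i=1}^n u_iv_i^{\top}\Big).
\]

{\bf Reconstruction.} Any $n-1$ parties recover the missing share from the first two components of $P$. They then recover $M$ from the third, and output the parity of its corank.

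{\bf Secrecy.} Consider the coalition that misses parties $i$ and $j$. Its own shares are independent of $M,u_i,v_i,u_j,v_j$. The string $P$ is a function of these shares and of
\[
u=u_i+u_j,\qquad v=v_i+v_j,\qquad M+u_iv_i^{\top}+u_jv_j^{\top}.
\]
Put $x=u_j-u_i$ and $y=v_i-v_j$. The change of variables is invertible over $\F_3$, so $u,v,x,y$ are uniform and independent. Expanding, and using $-2=1$,
\[
xy^{\top}-uv^{\top}=-2\big(u_iv_i^{\top}+u_jv_j^{\top}\big)=u_iv_i^{\top}+u_jv_j^{\top}.
\]
Hence the whole view of the coalition can be generated from $M+xy^{\top}$ and independent randomness, without knowing $b$. Lemma~\ref{lem:parity} gives the claimed secrecy error.

{\bf Removing the public string.} If $n<3^{2m+1}$, Shamir's scheme over the smallest field of characteristic $3$ with more than $n$ elements already proves the theorem. Otherwise $n\ge(m+1)^2$, and $P$ consists of $m^2+2m\le n-1$ elements of $\F_3$. Pad it with zeros to length $n-1$, and append one element that makes the sum zero. Add the $i$th element to the share of party $i$. Any $n-1$ parties can recover $P$, and a coalition sees only a function of what it saw before. The alphabet size is now $3^{2m+1}$.
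\end{proof}

\section{A lower bound for all thresholds}

When the alphabet is very small, an attack can afford to enumerate the shares of $2q$ parties.

\loglogprop*

\begin{proof}
Suppose that $q\le\log n/\log\log n$ for infinitely many $n$, and consider a large such $n$. Then $q^q\le n$. Let $r=2q$. By Theorem~\ref{thm:main}, $t\ge n+2-q\ge r$. We use the coalitions $[t+1]\setminus\{i,j\}$ with $1\le i<j\le r$. All of them know $P$ and $s_{r+1},\dots,s_{t+1}$.

For $c\in\{0,1\}$, let $V_c$ be the set of $x\in[q]^r$ such that, with $x$ in place of the first $r$ shares, $\Rec$ outputs $c$ on $[t+1]\setminus\{i\}$ for every $i\le r$. As $q^r\le n^2$, each coalition can compute $V_0$ and $V_1$ in polynomial time. The true shares lie in $V_b$ with probability at least $1-r\delta$. No axis-parallel line in $[q]^r$ meets both $V_0$ and $V_1$.

Let $g:[q]^r\to\mathbb R$ be nonnegative on $V_1$, nonpositive on $V_0$ and zero elsewhere, with $\|g\|_1=1$. (Norms and inner products use the counting measure.) Let $E_i$ be the operator that averages over coordinate $i$. The $E_i$ are commuting orthogonal projections. Since $g$ does not change sign along any line, $\langle g,E_ig\rangle\ge\|g\|_2^2/q$. So for $H=\sum_iE_i$ we have $\langle g,Hg\rangle=\rho\|g\|_2^2$ with $\rho\ge2$. By Cauchy--Schwarz,
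\[
\sum_{i<j}\|E_iE_jg\|_2^2=\frac{\|Hg\|_2^2-\langle g,Hg\rangle}{2}\ge\frac{\rho^2-\rho}{2}\|g\|_2^2\ge q^{-r}\ge\frac1{n^2}.
\]
Consequently $\sum_{i<j}\|E_iE_jg\|_1\ge1/n$.

Now $\|E_iE_jg\|_1$ is the maximum of $\langle F_{ij},g\rangle$ over functions $F_{ij}:[q]^r\to[-1,1]$ that do not depend on coordinates $i$ and $j$. Also $|g|$ ranges over all probability distributions on $V_0\cup V_1$. By the minimax theorem, there are such functions for which $\sum_{i<j}F_{ij}$ is at least $1/n$ on $V_1$ and at most $-1/n$ on $V_0$. (If both sets are empty, any functions will do.) All the coalitions find the same functions by deterministically solving a linear program of polynomial size.

The coalition that misses $i$ and $j$ can evaluate $F_{ij}$ on the true shares. It outputs $1$ with probability $(1+F_{ij})/2$, rounded to $n$ bits. The average advantage is at least $\frac{1}{nr^2}-2r\delta-2^{1-n}$, which is not negligible.
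\end{proof}

\end{document}
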